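\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}
\title[Quasi-invariants in characteristic $p$]{Norms of lowest invariants and the quasi-invariants of the symmetric group in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the norm of the lowest degree invariant in a standard module for the rational Cherednik algebra to study the quasi-invariants of $S_n$ in characteristic $p$. We determine when their Hilbert series is the same as in characteristic zero and, for odd $p$, when they form a Cohen-Macaulay ring. This settles two conjectures of Ren and Xu: both fail for every $n \geq 4$, and we prove the statements that replace them.
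\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quasi-invariants of the symmetric group in positive characteristic, which we approach through the norm formula of Dunkl and Griffeth \cite{DuGr}. We obtain two classifications: of the cases in which the Hilbert series is unchanged by reduction modulo $p$, and of the cases in which the ring is Cohen-Macaulay.

Fix $n \geq 3$, and put $W=S_n$ and $N=\binom{n}{2}$. For a commutative ring $K$ and an integer $m \geq 0$, the ring of \emph{$m$-quasi-invariants} is
$$Q_m(K)=\{f \in K[x_1,\dots,x_n] \ | \ (x_i-x_j)^{2m+1} \ \text{divides} \ f-s_{ij}f \ \text{for all} \ i<j \},$$
where $s_{ij}$ is the transposition of $i$ and $j$. These rings come from the work of Chalykh and Veselov \cite{ChVe} on Calogero-Moser systems. In characteristic zero, Etingof and Ginzburg \cite{EtGi} proved that they are Gorenstein and free over the symmetric polynomials, and Felder and Veselov \cite{FeVe} computed their Hilbert series.

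Let $p$ be a prime. Ren and Xu \cite{ReXu} proved that $Q_m(\FF_p)$ and $Q_m(\QQ)$ have different Hilbert series whenever there are integers $a,k \geq 0$ with
\begin{equation} \label{RX}
\frac{mn(n-2)+N}{kn(n-2)+N-1} \leq p^a \leq \frac{mn}{kn+1},
\end{equation}
and they conjectured the converse. They also conjectured that for odd $p$ the ring $Q_m(\FF_p)$ is free over the symmetric polynomials. The case $n=3$ was worked out by Wang \cite{Wan} for $p>3$ and by Wang and Yee \cite{WaYe} for $p=2,3$; see \cite{Wan2} for recent work on the groups $D_n$. As far as we know, both conjectures were open for all $n \geq 4$.

Unless we say otherwise, $q$ runs over the powers $p,p^2,p^3,\dots$. Let $\mu_q$ be the least non-negative residue of $m$ modulo $q$, and put $\nu_q=q-1-\mu_q$. We call $m$ \emph{admissible} (for $n$ and $p$) if for every $q$
\begin{equation} \label{admissible}
n \mu_q<q \quad \text{or} \quad n \nu_q<q.
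\end{equation}
Since $n \geq 3$, these two inequalities cannot hold together.

\begin{theorem} \label{main1}
Assume $(n,p) \neq (3,2)$. The rings $Q_m(\FF_p)$ and $Q_m(\QQ)$ have the same Hilbert series exactly if $m$ is admissible.
\end{theorem}

The excluded case is treated in \cite{WaYe}. For $n=3$, the failure of \eqref{admissible} is equivalent to \eqref{RX}. For $n \geq 4$ it is not: if $p$ is large, every $m$ with $\frac{n+1}{2n}<\frac{m}{p}<\frac{n-1}{n}-\frac{1}{p}$ is inadmissible and does not satisfy \eqref{RX}. A small counterexample to the first conjecture is $n=4$, $p=7$, $m=4$.

\begin{theorem} \label{main2}
Assume that $n \geq 4$ and that $p$ is odd. The following are equivalent:
\begin{enumerate}
\item[(a)] $Q_m(\FF_p)$ is Cohen-Macaulay, that is, free over the symmetric polynomials;
\item[(b)] the module of derivations $\sum f_i \partial_i$ of $\FF_p[x_1,\dots,x_n]$ such that $(x_i-x_j)^{2m+1}$ divides $f_i-f_j$ for all $i<j$ is free;
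\item[(c)] $2m+1=p^a(2k+1)$ for some $a \geq 0$ and some admissible $k$.
\end{enumerate}
In this case $Q_m(\FF_p)$ is Gorenstein, and the degrees of its free generators are $p^a$ times those of $Q_k(\QQ)$.
\end{theorem}

Thus the second conjecture fails for every $n \geq 4$; an example is $n=4$, $p=7$, $m=2$. In characteristic zero the module in (b) is always free by a theorem of Terao \cite{Ter}, and its relation to quasi-invariants is studied in \cite{AEFY}. We do not compute the Hilbert series of $Q_m(\FF_p)$ when it is not Cohen-Macaulay.

That the Hilbert series changes for inadmissible $m$ follows from a variant of the Frobenius construction of Ren and Xu. The difficulty is the converse. Dunkl and Griffeth locate the aspherical parameters of the Cherednik algebra among the zeros of the norm of the lowest degree invariant in a standard module. We ask instead when this norm is divisible by $p$. When it is not, the invariant generates the standard module over $\Zp$. We use this to pass from multiplicity $j-1$ to multiplicity $j$ for as long as $j$ times the largest hook length is at most $p$ (Theorem~\ref{digit theorem}). A Frobenius factorization then treats the $p$-adic digits of $m$ one at a time. This handles all isotypic components except those indexed by hooks, for which we use explicit integrals and residues.

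\subsection{Specht modules}

From now on $K$ is $\QQ$, $\Zp$ or $\FF_p$, and
$$A=K[x_1,\dots,x_n], \quad R=A^W, \quad \Delta=\prod_{i<j}(x_i-x_j).$$
A \emph{lattice} is a $\Zp W$-module $L$ that is free of finite rank over $\Zp$. We write $\ol{L}=L/pL$ and $L_\QQ=\QQ \otimes L$.

Let $\lambda$ be a partition of $n$, with conjugate ${}^t\lambda$. A box $b \in \lambda$ has hook length $h(b)$ and leg length $\ell(b)<h(b)$, and $h_\lambda$ is the largest hook length. If $\lambda$ is not a hook then $h_\lambda \leq n-1$. Put $\beta_\lambda=\sum (i-1)\lambda_i$. We realize the permutation lattice $M^\lambda$ as the span of the monomials in which $\lambda_i$ of the exponents equal $i-1$. It contains the Specht lattice $S^\lambda$, with torsion-free quotient, and we write $S_\lambda$ for the dual of $S^\lambda$. Let $\kappa_\lambda$ be the scalar by which $\sum_{i<j}(1-s_{ij})$ acts on $S^\lambda$; it is at least $n$ unless $\lambda=(n)$. We use the following standard facts; see \cite{Jam}, especially 8.15, 13.13 and 17.14.
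\begin{enumerate}
\item[(S1)] $S_\lambda \cong S^{{}^t\lambda} \otimes \sgn$.
\item[(S2)] $M^{{}^t\lambda} \otimes \sgn$ contains $S_\lambda$, and the quotient is filtered by lattices $S_\pi$ with $\pi<\lambda$ in dominance order. In particular $\Zp W$ is filtered by the lattices $S_\pi$.
\item[(S3)] For odd $p$, the dimension of $\Hom_W(\ol{S}^\lambda,\ol{M}^\pi)$ is the same as in characteristic zero.
\item[(S4)] If $h_\lambda<p$ then $\ol{S}^\lambda$ is irreducible, and hence $S_\lambda \cong S^\lambda$.
\item[(S5)] $S_{(n-i,1^i)} \cong \Lambda^i V$, where $V=V_n=\Zp^n/\Zp(1,\dots,1)$.
\end{enumerate}

\subsection{The rational Cherednik algebra}

For $c \in \ZZ$, the algebra $\HH_c$ is generated by $A \rtimes W$ and commuting elements $y_1,\dots,y_n$, which are permuted by $W$ and satisfy
$$[y_i,x_i]=1-c\sum_{j \neq i} s_{ij} \quad \text{and} \quad [y_i,x_j]=c s_{ij} \quad \text{for $i \neq j$.}$$
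The \emph{standard module} $M_c(L)$ is $A \otimes L$, with the $y_i$ acting by zero on $1 \otimes L$. Twisting $L$ by $\sgn$ has the same effect on the operators $y_i$ as replacing $c$ by $-c$. Over $\QQ$, an invariant positive definite form on $L$ extends to the \emph{contravariant form} $\la \cdot,\cdot \ra_c$, for which $x_i$ is adjoint to $y_i$.

Choose a basis $\{u\}$ of $S^\lambda \subseteq A$, with dual basis $\{u^*\}$ of $S_\lambda$. The element
$$g_\lambda=\sum_u u \otimes u^* \in M_c(S_\lambda)$$
has degree $\beta_\lambda$, and over $\QQ$ it spans the invariants of lowest degree. The next theorem is the case $r=1$ of Theorem~3.1 of \cite{DuGr}, a case due to Dunkl \cite{Dun}. It is proved there by means of generalized Jack polynomials.

\begin{theorem} \label{norm}
We have
$$\frac{\la g_\lambda,g_\lambda \ra_c}{\la g_\lambda,g_\lambda \ra_0}=\prod_{b \in \lambda} \prod_{k=1}^{\ell(b)} \frac{k+h(b)c}{k}.$$
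\end{theorem}

\subsection{Vector-valued quasi-invariants} \label{vector}

Assume that $2$ is invertible in $K$, and let $L$ be a $KW$-module, free of rank $l$ over $K$. A transposition $s=s_{ij}$, with root $\alpha=x_i-x_j$, splits $L$ into eigenspaces $L^+ \oplus L^-$, and we write $l^-$ for the rank of $L^-$. For $r \in \ZZ$, let $E_r(L)$ be the set of $f \in A[\Delta^{-1}] \otimes L$ such that for every $s$, the $L^+$-component of $f$ has no pole along $\alpha=0$ and the $L^-$-component vanishes there to order at least $r$. For even $r \geq 0$ these modules were introduced by Berest and Chalykh \cite{BeCh}.

The module $E_r(L)$ is a reflexive graded $A$-module, stable under the diagonal action of $W$, and its dual is $E_{-r}(L^*)$. Looking at primes of height one gives \emph{Saito's criterion}: $l$ elements of $E_r(L)$ are a basis exactly if their determinant is a unit times $\Delta^{rl^-}$.

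The Dunkl operators
\begin{equation} \label{Dunkl}
y_i=\partial_i-c\sum_{j \neq i} \frac{1}{x_i-x_j}(1-s_{ij}),
\end{equation}
in which $s_{ij}$ acts diagonally, make $E_{2c}(L)$ an $\HH_c$-module. Indeed, along $\alpha=x_i-x_j$ the terms coming from other transpositions are harmless because $E_{2c}(L)$ is $W$-stable. The $L^+$-component stays regular, and for $v \in L^-$ we have
$$\left(\partial_i-\frac{c}{\alpha}(1-s)\right) \alpha^{2c} f \otimes v=\alpha^{2c}\left(\partial_i f+c \frac{f-sf}{\alpha}\right) \otimes v.$$
Any homogeneous, $W$-equivariant, $A$-linear isomorphism $A \otimes L' \rightarrow E_{2c}(L)$ is an isomorphism of $\HH_c$-modules from $M_c(L')$, since the $y_i$ kill the lowest degree. The following is proved in \cite{BeCh}; see also \cite{FeVe}.

\begin{theorem} \label{char zero}
Over $\QQ$, for each $m \geq 0$ there is a $W$-equivariant $A$-linear isomorphism $A \otimes S^\lambda_\QQ \rightarrow E_{2m}(S^\lambda_\QQ)$ that raises degrees by $m\kappa_\lambda$. The $\lambda$-isotypic component of $Q_m(\QQ)$ has the Hilbert series of that of $A$, multiplied by $t^{m\kappa_\lambda}$. In particular it begins in degree $m\kappa_\lambda+\beta_\lambda$.
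\end{theorem}

\section{Inadmissible multiplicities}

In this section $p=2$ is allowed.

\subsection{Small primes}

\begin{lemma} \label{small primes}
Suppose that $p<n$, that $m \geq 1$, and that \eqref{admissible} holds for all $q>m$. Then $p=n-1$, $m=\lfloor p^a/n \rfloor$ for some $a \geq 2$, and $m$ is admissible.
\end{lemma}
\begin{proof}
Let $q$ be the least power of $p$ exceeding $m$. Then $n\mu_q \geq pm \geq q$, so $n\nu_q<q$. Also $n\nu_{pq} \geq n(p-1)q \geq pq$, so $nm<pq$. Together these give
$$(n-1)(q-1) \leq nm<pq.$$
If $p \leq n-2$ then $q<n-1$, so $\nu_q=0$ and $m=q-1$. Hence $(n-p)q<n$, which is absurd because $(n-p)p \geq n$.

Thus $p=n-1$ and $nm=pq-\rho$ with $1 \leq \rho \leq n-1$. Every power of $p$ is $\pm 1$ modulo $n$, and hence so is $\rho$. For a power $q' \leq q$ we have $n\mu_{q'}+\rho=tq'$ with $1 \leq t \leq n-1$, and reducing modulo $n$ gives $t=1$ or $t=n-1$. In the first case $n\mu_{q'}<q'$, and in the second $n\nu_{q'}=q'-n+\rho<q'$.
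\end{proof}

\subsection{Quasi-invariants of unexpectedly low degree}

Let $\epsilon \in \ZZ W$ be the antisymmetrizer of $S_{n-1}$. It is non-zero on $S^\lambda$ only for $\lambda=(2,1^{n-2})$ and $\lambda=(1^n)$. By Theorem~\ref{char zero}, the least degree of a non-symmetric element of $Q_m(\QQ)$ is $mn+1$, and the least degree of an element not killed by $\epsilon$ is
$$d_m=(2m+1)N-(m+1)n+1.$$
Suppose \eqref{admissible} fails for $q$, and put
$$m=kq+\mu_q, \qquad e=2m+1-(2k+1)q=\mu_q-\nu_q.$$
Since $q \leq n\mu_q$ and $q \leq n\nu_q$, and since $(k+1)q=m+1+\nu_q$, we have
\begin{equation} \label{low degrees}
q(kn+1)<mn+1 \quad \text{and} \quad qd_k+eN=d_m-1+q-n\nu_q<d_m.
\end{equation}

\begin{theorem} \label{necessity}
If $m$ is not admissible then $Q_m(\FF_p)$ and $Q_m(\QQ)$ have different Hilbert series.
\end{theorem}
\begin{proof}
The ring $Q_m(\Zp)/p$ embeds in $Q_m(\FF_p)$ and has the Hilbert series of $Q_m(\QQ)$. If the two series agree, then any element of $\ZZ W$ that kills a graded piece of $Q_m(\QQ)$ also kills the same piece of $Q_m(\FF_p)$.

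Choose $q$ for which \eqref{admissible} fails, and use the notation above. By Lemma~\ref{small primes} we may assume that $p \geq n$ or $k=0$.

Suppose $e \leq 0$. Counting dimensions, $Q_k(\FF_p)$ contains a non-symmetric $f$ of degree $kn+1$. Then $f^q$ is a non-symmetric element of $Q_m(\FF_p)$ of degree less than $mn+1$, so the series differ.

Suppose $e>0$. There is an $f \in Q_k(\FF_p)$ of degree $d_k$ with $\epsilon f \neq 0$. For $k=0$ take $f=x_2x_3^2 \cdots x_{n-1}^{n-2}$. For $p \geq n$ use the fact that $\epsilon/(n-1)!$ is an idempotent of $\Zp W$. Either $e$ is even or $p=2$, so $\Delta^e$ is symmetric. Therefore $f^q\Delta^e$ lies in $Q_m(\FF_p)$ and is not killed by $\epsilon$. Its degree is less than $d_m$ by \eqref{low degrees}, so again the series differ.
\end{proof}

\section{Reduction modulo $p$}

For the rest of the paper $p$ is odd.

\subsection{Descent to symmetric polynomials}

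For a $W$-module $E$ write $E^{\sgn}$ for the set of elements on which $W$ acts by $\sgn$.

\begin{lemma} \label{descent}
Let $K$ be a field and $m \geq 0$.
\begin{enumerate}
\item[(a)] $E_{2m}(L)^W=E_{2m+1}(L)^W=\Delta^{-1}E_{2m+2}(L)^{\sgn}$.
\item[(b)] $E_{2m+1}(L)=A \otimes_R E_{2m+1}(L)^W$.
\item[(c)] $Q_m(K) \cong E_{2m+1}(KW)^W$ as graded $R$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f$ is invariant, its $L^+$-component is even under $s$ and its $L^-$-component is odd. So they vanish along $\alpha=0$ to even and odd order respectively, and (a) follows.

Both sides of (b) are reflexive, since $A$ is free over $R$, so we may compare them at primes of height one. Away from $\Delta$ the group acts freely, and the claim is Galois descent. At $\alpha$ the inertia group is $\{1,s\}$, of order prime to the characteristic. The localized module is generated by the $s$-invariant elements in $L^+$ and $\alpha^{2m+1}L^-$, so it descends there too.

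The isomorphism in (c) is $f \mapsto \sum_w wf \otimes w$.
\end{proof}

\subsection{Regular pairs}

Let $L$ be a lattice and let $r>0$ be odd. Then $E_r(L)/p$ embeds in $E_r(\ol{L})$ and has the Hilbert series of $E_r(L_\QQ)$. We say that $(r,L)$ \emph{lifts} if $E_r(L)/p=E_r(\ol{L})$, and that it is \emph{regular} if moreover $E_r(\ol{L})$ is free. The module $E_r(L_\QQ)$ is free by Theorem~\ref{char zero} and Lemma~\ref{descent}. So $(r,L)$ is regular exactly if $E_r(\ol{L})$ is free with the same degrees as in characteristic zero.

\begin{lemma} \label{regular}
\begin{enumerate}
\item[(a)] Let $0 \rightarrow L' \rightarrow L \rightarrow L'' \rightarrow 0$ be an exact sequence of lattices. If $(r,L')$ and $(r,L'')$ lift, then $(r,L)$ lifts and
$$0 \rightarrow E_r(\ol{L}') \rightarrow E_r(\ol{L}) \rightarrow E_r(\ol{L}'') \rightarrow 0$$
is exact. If they are both regular, so is $(r,L)$.
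\item[(b)] $(1,S_\lambda)$ is regular for every $\lambda$.
\item[(c)] Over $\QQ$ or $\FF_p$, if $E_r(V)$ is free then $E_r(\Lambda^i V)=\Lambda^i E_r(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence in (a) is left exact, and the corresponding sequence over $\QQ$ splits. Hence the Hilbert series of $E_r(\ol{L})$ is at most that of $E_r(L_\QQ)$. It is also at least that series, and (a) follows.

For (b), note that $E_1(\ol{S}_\lambda)^W=\Hom_W(\ol{S}^\lambda,A)$ and that each graded piece of $A$ is a sum of modules $\ol{M}^\pi$. So $(1,S_\lambda)$ lifts by (S3). We prove freeness by induction on the dominance order. Put $L=M^{{}^t\lambda} \otimes \sgn$. The $R$-module $E_1(\ol{L})^W$ consists of the polynomials that are alternating for a Young subgroup, so it is free. By (S2), part (a) and induction, $E_1(\ol{S}_\lambda)$ is the kernel of a surjection from $E_1(\ol{L})$ to a free module. It is therefore free.

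Since $V^-$ has rank one, wedge products of elements of $E_r(V)$ lie in $E_r(\Lambda^i V)$. Part (c) now follows from Saito's criterion.
\end{proof}

\subsection{The Frobenius factorization}

In this subsection $K=\FF_p$. For a vector or matrix $f$ with entries in $A[\Delta^{-1}]$, let $f^{(q)}$ be obtained by raising each entry to the power $q$. The Frobenius map is flat, so comparison at primes of height one shows that
\begin{equation} \label{pullback}
E_{qr}(L) \ \text{is the pullback of $E_r(L)$ by the $q$th power map.}
\end{equation}
For $k \in \ZZ$ we write $L \xrightarrow{k} L'$ if there is a homogeneous, $W$-equivariant, $A$-linear isomorphism $\Phi:A \otimes L' \rightarrow E_{2k}(L)$. Clearly $L \xrightarrow{0} L$. By Saito's criterion $\Phi$ has degree $2kNl^-/l$, which is $k\kappa_\lambda$ when $L=\ol{S}_\lambda$.

\begin{lemma} \label{Frobenius}
Suppose $L \xrightarrow{k} L'$.
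\begin{enumerate}
\item[(a)] $L^* \xrightarrow{-k} (L')^*$.
\item[(b)] If $L' \xrightarrow{j} L''$ and $2|j|<p$, then $L \xrightarrow{pk+j} L''$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the inverse transpose of $\Phi$.

For (b) it suffices to show that $\Phi^{(p)}$ maps $E_{2j}(L')$ onto $E_{2pk+2j}(L)$. This is clear away from $\Delta$. Over the local ring at $\alpha$ write $\Phi=DU$, where $D$ acts by $1$ on $L^+$ and by $\alpha^{2k}$ on $L^-$, and $U$ is invertible. Both $\Phi$ and $D$ commute with $s$. Hence the blocks of $U^{\pm 1}$ that interchange the two eigenspaces are odd under $s$, and so are divisible by $\alpha$. The corresponding blocks of $(U^{(p)})^{\pm 1}$ are divisible by $\alpha^p$. Since $2|j|<p$, the matrix $U^{(p)}$ maps the localization of $E_{2j}(L')$ onto that of $E_{2j}(L)$. Finally $D^{(p)}$ maps the latter onto the localization of $E_{2pk+2j}(L)$.
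\end{proof}

\section{The lowest invariant and admissible multiplicities}

\subsection{Generators of standard modules}

\begin{lemma} \label{generation}
Suppose that $h_\lambda \leq p$, and that $p$ divides none of the integers $k+h(b)c$ with $b \in \lambda$ and $1 \leq k \leq \ell(b)$. Then $g_\lambda$ generates the $\HH_c$-module $M_c(S_\lambda)$ over $\Zp$.
\end{lemma}
\begin{proof}
Consider the equivariant map $\theta_c:M^\lambda \rightarrow S_\lambda$ given by $x^a \mapsto y^a g_\lambda$. The map $\theta_0$ is $\prod_i ((i-1)!)^{\lambda_i}$ times the surjection dual to the inclusion $S^\lambda \subseteq M^\lambda$. This factor is a unit, because $\lambda$ has at most $p$ rows. Since $S^\lambda_\QQ$ occurs once in $M^\lambda_\QQ$, we have $\theta_c=\gamma \theta_0$ for a scalar $\gamma$. Contravariance gives
$$\la g_\lambda,g_\lambda \ra_c=\sum_u \la u^*,\theta_c(u) \ra=\gamma \la g_\lambda,g_\lambda \ra_0.$$
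By Theorem~\ref{norm}, $\gamma$ is a unit. So $\theta_c$ is onto, and the submodule generated by $g_\lambda$ contains $1 \otimes S_\lambda$.
\end{proof}

\begin{theorem} \label{digit theorem}
If $j \geq 1$ and $jh_\lambda \leq p$, then $\ol{S}_\lambda \xrightarrow{j} \ol{S}^\lambda$ and $\ol{S}^\lambda \xrightarrow{-j} \ol{S}_\lambda$.
\end{theorem}
\begin{proof}
We construct, by induction on $j$, a homogeneous equivariant isomorphism $\Phi:A \otimes S^\lambda \rightarrow E_{2j}(S_\lambda)$ over $\Zp$. By Saito's criterion it remains an isomorphism modulo $p$. This gives the first assertion, and the second follows from Lemma~\ref{Frobenius}(a).

We have an isomorphism $\Psi:A \otimes S_\lambda \rightarrow E_{2j-2}(S_\lambda)$ over $\Zp$. For $j=1$ it is the identity. For $j \geq 2$ it comes from the inductive hypothesis and (S4). Theorem~\ref{char zero} provides $\Phi$ over $\QQ$, and we must show that some multiple of it is an isomorphism over $\Zp$.

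Put $g^+=g_\lambda$. Let $g^- \in (A \otimes S^\lambda)^{\sgn}$ be the element that corresponds to $g_{{}^t\lambda}$ under (S1). If $1 \leq k<h \leq h_\lambda$, then
$$0<k+h(j-1)<p \quad \text{and} \quad 0<hj-k<p.$$
We apply Lemma~\ref{generation} to $\lambda$ with $c=j-1$ and to ${}^t\lambda$ with $c=-j$. It shows that $g^+$ generates $M_{j-1}(S_\lambda)$ and that $g^-$ generates $M_j(S^\lambda)$.

By Lemma~\ref{descent}(a), over $\QQ$ both $\Phi(g^-)$ and $\Delta\Psi(g^+)$ span the lowest degree part of $E_{2j}(S_\lambda)^{\sgn}$. Rescale $\Phi$ so that
\begin{equation} \label{matching}
\Phi(g^-)=\Delta\Psi(g^+).
\end{equation}
The right hand side is defined over $\Zp$. Since $\Phi$ is $\HH_j$-linear and $g^-$ is a generator, $\Phi$ is defined over $\Zp$.

It remains to prove that the reduction $\ol{\Phi}$ has non-zero determinant. For then $\det \Phi$ is a unit times a power of $\Delta$, and Saito's criterion applies. Let $U$ be the span of the image of $\ol{\Phi}$ over the field $\FF_p(x_1,\dots,x_n)$. The image is stable under $W$ and under the operators \eqref{Dunkl} with $c=j$. Therefore $U$ is stable under $W$ and under the derivatives $\partial_i$, and hence under the operators \eqref{Dunkl} with $c=j-1$. By \eqref{matching} it contains $\ol{\Psi}(g^+)$, which generates $E_{2j-2}(\ol{S}_\lambda)$ over $\HH_{j-1}$. So $U$ is the whole space.
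\end{proof}

\subsection{Partitions that are not hooks}

\begin{theorem} \label{nonhooks}
If $m$ is admissible and $\lambda$ is not a hook, then $(2m+1,S_\lambda)$ is regular.
\end{theorem}
\begin{proof}
By Lemma~\ref{regular}(b) we may assume $m \geq 1$, so that $p \geq n-1$ by Lemma~\ref{small primes}. We will show that
\begin{equation} \label{either}
\ol{S}_\lambda \xrightarrow{m} \ol{S}_\lambda \quad \text{or} \quad \ol{S}_\lambda \xrightarrow{m+1} \ol{S}^\lambda.
\end{equation}
This is enough. By Lemma~\ref{descent} and (S1), in the first case $E_{2m+1}(\ol{S}_\lambda)$ is $E_1(\ol{S}_\lambda)$ with degrees raised by $m\kappa_\lambda$. In the second it is $E_1(\ol{S}_{{}^t\lambda})$ with degrees raised by $(m+1)\kappa_\lambda-N$. The same descriptions hold over $\QQ$, so Lemma~\ref{regular}(b) applies.

Suppose first that $p=n-1$. By Lemma~\ref{small primes}, $m=\lfloor p^a/(p+1) \rfloor$. This is the alternating sum $p^{a-1}-p^{a-2}+\cdots$, ending with $-1$ if $a$ is even and with $-p$ if $a$ is odd. Since $h_\lambda \leq p$, Theorem~\ref{digit theorem} gives $\ol{S}_\lambda \xrightarrow{1} \ol{S}^\lambda \xrightarrow{-1} \ol{S}_\lambda$. Repeated use of Lemma~\ref{Frobenius}(b) yields the first relation in \eqref{either}.

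Now suppose $p \geq n$. Put $h=n-1$, so that $3 \leq h<p$, and write $\|u\|_q$ for the distance from $u$ to $q\ZZ$. Choose $u \in \{m,m+1\}$ with $n\|u\|_p<p$. For $q \geq p^2$, admissibility gives $\|u\|_q<q/n+1 \leq q/h$. Thus
\begin{equation} \label{close}
h\|u\|_q<q \quad \text{for all $q$.}
\end{equation}
By (S4) we may identify $S_\lambda$ with $S^\lambda$. It suffices to prove that $\ol{S}_\lambda \xrightarrow{u} \ol{S}_\lambda$ for every $u \geq 0$ satisfying \eqref{close}, and we use induction on $u$.

For $u>0$ write $u=pu_1+u_0$ with $h|u_0|<p$; then $0 \leq u_1<u$. Given $q$, choose $w \equiv u$ modulo $pq$ with $h|w|<pq$, and write $w=pw_1+u_0$. Then $w_1 \equiv u_1$ modulo $q$, and $hp|w_1|<pq+p$. So $h|w_1| \leq q$, and equality is impossible because $1<h<p$. Hence $u_1$ satisfies \eqref{close}, and $\ol{S}_\lambda \xrightarrow{u_1} \ol{S}_\lambda$ by induction. Theorem~\ref{digit theorem} gives $\ol{S}_\lambda \xrightarrow{u_0} \ol{S}_\lambda$, and Lemma~\ref{Frobenius}(b) completes the step.
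\end{proof}

\subsection{Hooks}

We will exhibit bases of $E_{2m+1}(V)$ and of its dual, at least one of which survives reduction modulo $p$. Call $q$ \emph{$\mu$-critical} if $n(\mu_q+1)=q+\rho$ with $2 \leq \rho \leq n-1$, and define \emph{$\nu$-critical} in the same way, using $\nu_q$.

\begin{lemma} \label{critical}
If $p \geq n-1$ and $m$ is admissible, then there cannot be both a $\mu$-critical and a $\nu$-critical power of $p$.
\end{lemma}
\begin{proof}
Suppose $n(\mu_{q_1}+1)=q_1+\rho$ and $n(\nu_{q_2}+1)=q_2+\rho'$, with $2 \leq \rho,\rho' \leq n-1$. Then $n(m+1)$ is congruent to $\rho$ modulo $q_1$ and to $n-\rho'$ modulo $q_2$. Since $p \geq n-1$ we get $\rho=n-\rho'$, so $2 \leq \rho \leq n-2$. Also $q_1 \neq q_2$, because $n\mu_{q_1}<q_1$ and $n\nu_{q_2}<q_2$. Hence $n(m+1) \equiv \rho$ modulo $p^2$.

For $q=p$ and $q=p^2$ write $n(\mu_q+1)=tq+\rho$. Here $t \geq 1$, as $n$ does not divide $\rho$. If $n\mu_q<q$ then $t=1$. If $n\nu_q=(n-t)q-\rho$ is less than $q$, then $t=n-1$. So both $p$ and $p^2$ are congruent to $\pm\rho$ modulo $n$. In particular $p \neq n$, so $p$ is prime to $n$. It follows that $p \equiv \pm 1$ and $\rho \equiv \pm 1$ modulo $n$, a contradiction.
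\end{proof}

Put $\pi(t)=\prod_i (t-x_i)$. For $0 \leq j \leq n-2$ define vectors $\theta_j$ and $\eta_j$ with coordinates
$$\theta_{j,a}=\int_{x_1}^{x_a} t^j \pi(t)^m \, dt \quad \text{and} \quad \eta_{j,a}=\mathrm{Res}_{t=x_a} \, t^j \pi(t)^{-m-1} \, dt, \qquad 1 \leq a \leq n.$$
The integrals are the quasi-invariants of Bandlow and Musiker \cite{BaMu}. The difference $\theta_{j,a}-\theta_{j,b}$ is divisible by $(x_a-x_b)^{2m+1}$, so $\theta_j \in E_{2m+1}(V_\QQ)$. The coordinates of $\eta_j$ add up to zero. Along $x_a=x_b$ only $\eta_{j,a}$ and $\eta_{j,b}$ have poles, these have order at most $2m+1$, and their sum is regular. So $\eta_j \in E_{-2m-1}(V^*)$. The degrees of $\theta_j$ and $\eta_j$ are $mn+j+1$ and $j+1-(m+1)n$.

The Dixon-Anderson integral \cite{And}, with all parameters equal to $m+1$, gives the first of the formulas
\begin{equation} \label{dets}
\det(\theta_j)=\pm \frac{(m!)^n}{(mn+n-1)!} \Delta^{2m+1}, \qquad \det(\eta_j)=\pm \frac{(mn)!}{(m!)^n} \Delta^{-2m-1}.
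\end{equation}
For the second, put $F_i(t)=\int_{x_1}^t z^i\pi(z)^m \, dz$. Since $F_i(t)-F_i(x_a)$ vanishes to order $m+1$ at $x_a$, the pairing of $\theta_i$ with $\eta_j$ is the sum of the finite residues of $F_i(t)t^j\pi(t)^{-m-1}dt$. Expanding at infinity, this is $0$ for $i+j<n-2$ and $1/(mn+i+1)$ for $i+j=n-2$. So the product of the two determinants is $\pm (mn)!/(mn+n-1)!$, as required.

\begin{theorem} \label{hooks}
If $m$ is admissible and $\lambda$ is a hook, then $(2m+1,S_\lambda)$ is regular.
\end{theorem}
\begin{proof}
As before we may assume $m \geq 1$ and $p \geq n-1$. By (S5) and Lemma~\ref{regular}(c) it suffices to treat $V$. By \eqref{dets}, $E_{2m+1}(V_\QQ)$ is free with degrees $mn+1,\dots,mn+n-1$. We use Legendre's formula $v_p(k!)=\sum_q \lfloor k/q \rfloor$, and compare the contributions of each $q$ separately.

\emph{Suppose that no $q$ is $\mu$-critical.} Expand the integrand of $\theta_{j,a}$ in powers of $t-x_1$, leaving the factor $(t-x_a)^m$ alone. The coefficients of $\theta_{j,a}$ are then integer combinations of the numbers
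$$\binom{m}{k_1} \cdots \binom{m}{k_{n-2}} \frac{b! \, m!}{(b+m+1)!}, \quad \text{where} \quad b=m+i+k_1+\cdots+k_{n-2}, \quad 0 \leq i \leq j.$$
The contribution of $q$ to the last factor is $0$ or $-1$. It is $-1$ only if the residue of $b$ modulo $q$ is at least $q-1-\mu_q$. Its contribution to $\binom{m}{k}$ is $0$ if the residue of $k$ is at most $\mu_q$, and $1$ otherwise. So the total contribution is at least $-1$, and it is negative only if $n\mu_q+j+1 \geq q$. Hence $p^{e_j}\theta_j$ is integral, where $e_j$ is the number of $q$ with $n\mu_q+j+1 \geq q$.

By \eqref{dets}, the determinant of these vectors is a unit times $\Delta^{2m+1}$ provided that for each $q$
$$|\{1 \leq i \leq n-1 \ | \ n\mu_q+i \geq q \}|=\left\lfloor \frac{n\mu_q+n-1}{q} \right\rfloor.$$
Both sides are $0$ if $n(\mu_q+1) \leq q$, both are $1$ if $n(\mu_q+1)=q+1$, and both are $n-1$ if $n\nu_q<q$. These are the only cases. So the vectors $p^{e_j}\theta_j$ reduce to a basis of $E_{2m+1}(\ol{V})$.

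\emph{Suppose that no $q$ is $\nu$-critical.} Expanding at $t=x_a$ shows that $\eta_{j,a}$ is a combination, with coefficients in $\ZZ[x_1,\dots,x_n,\Delta^{-1}]$, of the numbers
$$\binom{m+k_1}{k_1} \cdots \binom{m+k_{n-1}}{k_{n-1}}, \quad \text{where} \quad k_1+\cdots+k_{n-1}=m-i, \quad 0 \leq i \leq j.$$
The contribution of $q$ to $\binom{m+k}{k}$ is $0$ if the residue of $k$ is at most $\nu_q$, and $1$ otherwise. If $n\nu_q+j+1<q$, then $m-i$ has residue $\mu_q-i>(n-1)\nu_q$, so some factor contributes $1$. Hence $p^{-f_j}\eta_j$ is integral, where $f_j$ is the number of $q$ with $n\nu_q+j+1<q$.

By \eqref{dets}, the determinant of these vectors is a unit times $\Delta^{-2m-1}$ provided that for each $q$
$$|\{1 \leq i \leq n-1 \ | \ n\nu_q+i<q \}|=\left\lfloor \frac{n\mu_q}{q} \right\rfloor.$$
Both sides are $0$ if $n\mu_q<q$, both are $n-2$ if $n(\nu_q+1)=q+1$, and both are $n-1$ if $n(\nu_q+1) \leq q$. These are the only cases. So the vectors $p^{-f_j}\eta_j$ reduce to a basis of $E_{-2m-1}(\ol{V}^*)$, and the dual basis of $E_{2m+1}(\ol{V})$ has the required degrees.

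By Lemma~\ref{critical}, one of the two suppositions holds.
\end{proof}

Theorems~\ref{nonhooks} and \ref{hooks}, together with (S2) and Lemmas~\ref{regular}(a) and \ref{descent}, give the following.

\begin{corollary} \label{sufficiency}
If $p$ is odd and $m$ is admissible, then $(2m+1,\Zp W)$ and $(2m+1,V)$ are regular. In particular $Q_m(\FF_p)$ is free over the symmetric polynomials, with generators in the same degrees as those of $Q_m(\QQ)$.
\end{corollary}

For $p=2$ and $n \geq 4$, Lemma~\ref{small primes} shows that only $m=0$ is admissible, and $Q_0$ is the polynomial ring. So Corollary~\ref{sufficiency} and Theorem~\ref{necessity} prove Theorem~\ref{main1}.

\section{The Cohen-Macaulay property}

\subsection{Localization} \label{localization}

Let $r>0$ be odd, let $L$ be a lattice, and put
$$T_r(L)=E_r(\ol{L})/(E_r(L)/p).$$
Given a prime $\pp$ of $\FF_p[x_1,\dots,x_n]$, the transpositions $s_{ij}$ with $x_i-x_j \in \pp$ generate a Young subgroup $W_\pp$, whose rank is at most the height of $\pp$. Only these transpositions impose conditions at $\pp$. So the localizations of $E_r(\ol{L})$ and $T_r(L)$ at $\pp$ are those of the modules defined in the same way for the restriction of $L$ to $W_\pp$. If $W_\pp$ is abelian, then $L$ restricts to a sum of lattices of rank one, and $T_r(L)_\pp=0$.

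The restriction of $\Zp W$ to $W_\pp$ is free. For the lattice $V$, note that $A \oplus E_r(V) \cong E_r(K^n)$, and that $E_r(K^n)$ is the module of derivations in Theorem~\ref{main2}(b) when $r=2m+1$. It follows that $E_r(V_n)$ localizes to the direct sum of a free module and the modules $E_r(V_{n_i})$ attached to the factors $S_{n_i}$ of $W_\pp$.

The next lemma is a standard depth argument.

\begin{lemma} \label{depth}
If $E_r(\ol{L})$ is free and $T_r(L)$ vanishes at all primes of height at most two, then $T_r(L)=0$.
\end{lemma}
\begin{proof}
Otherwise, localize $\Zp[x_1,\dots,x_n]$ at a minimal prime of the support of $T_r(L)$. We obtain a regular local ring $B$ of dimension $d \geq 4$, a reflexive $B$-module $M$, and a non-zero module $T$ of finite length. The localization of $E_r(\ol{L})$ has depth at least three. So the local cohomology of $M/pM$ satisfies $H^1(M/pM) \cong T$ and $H^2(M/pM)=0$. Since $H^1(M)=0$, there is an exact sequence
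$$0 \rightarrow T \rightarrow H^2(M) \xrightarrow{p} H^2(M) \rightarrow 0.$$
As $M$ is reflexive, its projective dimension at any non-maximal prime is at most $d-3$. Hence $\mathrm{Ext}^{d-2}_B(M,B)$ has finite length, and by local duality so does $H^2(M)$. A surjective endomorphism of such a module is injective, so $T=0$, a contradiction.
\end{proof}

\subsection{Three and four variables}

For $n=3$, the module $E_r(\ol{V}_3)$ is the module of relations among $(x_1-x_2)^r$, $(x_2-x_3)^r$ and $(x_3-x_1)^r$. Its degrees are given by Han's theorem on syzygy gaps \cite{Han}, \cite{Mon}, which specializes as follows.

\begin{theorem} \label{Han}
Let $r>0$ be odd. Let $q \geq 1$ be the largest power of $p$ for which there is an odd integer $r_0$ with $3|r-r_0q|<q$. Then $E_r(\ol{V}_3)$ is free with degrees $(3r \pm \delta)/2$, where $\delta=q-3|r-r_0q|$.
\end{theorem}

\begin{lemma} \label{four}
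With this notation, if $E_r(\ol{V}_4)$ is free then $r=r_0q$.
\end{lemma}
\begin{proof}
Here $n=4$, and the degrees in characteristic zero are $2r-1$, $2r$, $2r+1$. Write the degrees of $E_r(\ol{V}_4)$ as $2r+a_i$, with $a_1 \leq a_2 \leq a_3$. Saito's criterion gives $a_1+a_2+a_3=0$.

We first derive a case of the local-global formula of \cite{ATW}. The Hilbert series of $T_r(V_4)$ is
$$t^{2r} \, \frac{t^{a_1}+t^{a_2}+t^{a_3}-t^{-1}-1-t}{(1-t)^4}.$$
So the sum of its lengths at primes of height two is $\frac{1}{2}(a_1^2+a_2^2+a_3^2-2)$. By \ref{localization}, only the four primes $(x_i-x_j,x_j-x_k)$ contribute. The same computation for $n=3$ shows that each contributes $(\delta^2-1)/4$. Therefore
\begin{equation} \label{variance}
2\delta^2=a_1^2+a_2^2+a_3^2=\tfrac{1}{2}(a_3-a_1)^2+\tfrac{3}{2}a_2^2.
\end{equation}

Put $|r-r_0q|=2j$, so that $\delta=q-6j>0$. By reduction from characteristic zero there are non-zero elements $f \in E_{r_0}(\ol{V}_4)$ and $g \in E_{r_0}(\Lambda^2\ol{V}_4)$ of degrees $2r_0-1$ and $4r_0-1$. By Lemma~\ref{regular}(c), the least degree in $E_r(\Lambda^2\ol{V}_4)$ is $4r-a_3$. If $r \leq r_0q$, the elements $f^{(q)}$ and $g^{(q)}$ show that
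$$-a_1 \geq q-4j \quad \text{and} \quad a_3 \geq q-8j.$$
If $r>r_0q$, the elements $\Delta^{2j}f^{(q)}$ and $\Delta^{2j}g^{(q)}$ show that
$$-a_1 \geq q-8j \quad \text{and} \quad a_3 \geq q-4j.$$
In either case $a_3-a_1 \geq 2\delta$, so \eqref{variance} forces $a_2=0$ and $a_3=-a_1=\delta$. Hence $q-6j \geq q-4j$, and $j=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Put $r=2m+1$. By Lemma~\ref{descent}, condition (a) says that $E_r(\ol{L})$ is free for $L=\Zp W$. Condition (b) says the same for $L=V$.

If (c) holds, then both modules are free, with the stated degrees, by Corollary~\ref{sufficiency} and \eqref{pullback}. The numerator of the Hilbert series of $Q_k(\QQ)$ is palindromic by \cite{EtGi}, and hence so is that of $Q_m(\FF_p)$. A graded Cohen-Macaulay domain with this property is Gorenstein \cite{Sta}.

Conversely, suppose that $E_r(\ol{L})$ is free for one of the two lattices. Localize at the prime $(x_1-x_2,x_2-x_3,x_3-x_4)$. Since $p$ is odd, $\ol{V}_4$ is a direct summand of $\FF_p S_4$. So in both cases $E_r(\ol{V}_4)$ is free at this prime. It is extended from a graded module over the polynomial ring on these three linear forms, and is therefore free. By Lemma~\ref{four} we have $r=p^a(2k+1)$, where $p^a$ is the power occurring in Theorem~\ref{Han}. By \eqref{pullback} and faithful flatness, $E_{2k+1}(\ol{L})$ is free. It remains to show that $k$ is admissible.

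First, $k$ is admissible for three variables. For if $3\mu_q \geq q$ and $3\nu_q \geq q$, where the residues are now those of $k$, then $3|\mu_q-\nu_q|<q$. But $\mu_q-\nu_q$ is the difference between $2k+1$ and an odd multiple of $q$, and this contradicts the maximality of $p^a$. By Corollary~\ref{sufficiency} for $n=3$ and \ref{localization}, the module $T_{2k+1}(L)$ vanishes at all primes of height at most two. By Lemma~\ref{depth}, the pair $(2k+1,L)$ is regular.

If $L=\Zp W$, Theorem~\ref{necessity} now shows that $k$ is admissible.

If $L=V$, then Lemma~\ref{regular}(c) shows that the least degrees in $E_{2k+1}(\ol{V})$ and $E_{2k+1}(\Lambda^{n-2}\ol{V})$ are $kn+1$ and $d_k$. Suppose that \eqref{admissible} fails for $k$ and some $q$, and write $k=k_1q+\mu_q$ and $e=\mu_q-\nu_q$. By reduction from characteristic zero there are non-zero elements $f \in E_{2k_1+1}(\ol{V})$ and $g \in E_{2k_1+1}(\Lambda^{n-2}\ol{V})$ of degrees $k_1n+1$ and $d_{k_1}$. If $e \leq 0$ then $f^{(q)} \in E_{2k+1}(\ol{V})$, and if $e>0$ then $\Delta^e g^{(q)} \in E_{2k+1}(\Lambda^{n-2}\ol{V})$. By \eqref{low degrees}, either element has degree below the minimum. This contradiction shows that $k$ is admissible. \qed

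\end{document}
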